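\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Ext}{{\operatorname{Ext}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\sR}{{{}^*\!R}}
\let\eps=\epsilon
\let\la=\lambda
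\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Simple modules in blocks of large rank]
{Simple modules in the Auslander--Reiten quiver\\ of blocks of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Work of Kawata, Michler and Uno raised the question of when a simple module in
a wild block of a finite group lies at the end of its Auslander--Reiten
component. We prove that it always does once the rank of the defect groups
exceeds an absolute constant, which may be taken to be~9 in odd characteristic.
Thus all indecomposable projective modules in such blocks have indecomposable
heart. In odd characteristic we also reduce the question, for arbitrary blocks,
to quasi-simple groups, and answer it completely for the general and special
linear and unitary groups. The proofs rest on lifting a simple module to
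characteristic zero and studying its character on singular elements.
\end{abstract}

\maketitle

\section{Introduction}   \label{sec:intro}

Let $G$ be a finite group and $k$ an algebraically closed field of
characteristic $\ell>0$. If $S$ is a non-projective simple $kG$-module with
projective cover $P(S)$, then $H(S)=\rad P(S)/\soc P(S)$ is called the
\emph{heart} of $P(S)$. Webb \cite{We} proved that $H(k)$ does not decompose
unless $\ell=2$ and the Sylow $2$-subgroups of $G$ are dihedral. For other
simple modules, decomposable hearts are common in blocks of finite or tame
representation type. In a wild block, $H(S)$ is indecomposable exactly when $S$
lies at the end of its component in the stable Auslander--Reiten quiver.
Determining the wild blocks in which all simple modules have this property is a
problem going back to Kawata \cite{Ka} and Kawata, Michler and Uno
\cite{KMU00,KMU01}; see also \cite{KL}.

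Positive answers are known for particular classes of groups. They cover
$\ell$-solvable groups and groups with $O_\ell(G)\ne1$ \cite{Ka}, groups of Lie
type in their defining characteristic \cite{KMU01}, and blocks of weight at
least~3 of symmetric and alternating groups and their double covers \cite{BU}.
Principal blocks with abelian defect groups were settled for $\ell=2$ in
\cite{KMU00} and for $\ell=3$ by Koshitani and Lassueur \cite{KL}, who also
obtained a reduction to simple groups for such blocks. On the other hand, two
examples recorded in \cite{KMU01} show that the answer can be negative: a simple
module of dimension $875823$ for $F_4(2)$ with $\ell=5$, and one of dimension
$10528$ for $2.Ru$ with $\ell=3$. In both, the defect groups have rank~2. Here
the \emph{rank} of an $\ell$-group is the largest rank of an elementary abelian
subgroup. Our main result applies to all finite groups and all primes, and says
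that such examples are confined to small rank:

\begin{thm}   \label{thm:main}
 There is an absolute constant $c$ with the following property. If $B$ is an
 $\ell$-block of a finite group whose defect groups have rank greater than $c$,
 then every simple $B$-module lies at the end of its Auslander--Reiten
 component, and so every indecomposable projective $B$-module has indecomposable
 heart. For odd $\ell$ one may take $c=9$.
\end{thm}

Let us call a block \emph{irregular} if it is wild and some simple module in it
does not lie at the end of its component. For odd primes we can say where such
blocks come from. As usual, $\eps=1$ refers to linear and $\eps=-1$ to unitary
groups.

\begin{thm}   \label{thm:red}
 Let $\ell>2$ and let $B$ be an irregular $\ell$-block of $G$ with defect
 group~$D$. Then there is a quasi-simple group $L$ with centre of order prime to
 $\ell$ and with $L/Z(L)$ involved in $G$, which has an irregular block with
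 defect group isomorphic to a normal subgroup $D_0$ of $D$ such that $D/D_0$
 embeds into $\Out(L)$. Moreover one of the following holds:
 \begin{enumerate}
  \item[\rm(1)] $L/Z(L)$ is sporadic or the Tits group, or $L$ is an
   exceptional covering group;
  \item[\rm(2)] $L/Z(L)$ is of exceptional Lie type in characteristic
   different from $\ell$;
  \item[\rm(3)] $L/Z(L)$ is alternating and $|D_0|=\ell^2$;
  \item[\rm(4)] $L/Z(L)$ is symplectic or orthogonal in characteristic
   different from $\ell$, and $D_0$ has rank~2; or
  \item[\rm(5)] $L/Z(L)=\PSL_n^\eps(q)$ with $\ell\mid\gcd(n,q-\eps)$, and
   $D_0$ has rank at most~5.
 \end{enumerate}
\end{thm}

For the linear and unitary groups no condition on the rank is needed:

\begin{thm}   \label{thm:GL}
 Let $\ell>2$ and let $G$ be one of $\GL_n(q)$, $\SL_n(q)$, $\GU_n(q)$ or
 $\SU_n(q)$. Then every simple module in a wild $\ell$-block of $G$ lies at the
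 end of its Auslander--Reiten component.
\end{thm}

We do not classify the irregular blocks of small rank. The two examples above
show that cases~(1) and~(2) occur, but we do not know whether (3)--(5) do, nor
whether Theorem~\ref{thm:main} holds with $c=2$. For $\ell=2$ we have not
computed a value of~$c$.

Our method is the one by which Lassueur and Malle \cite{LM}, building on
\cite{LMS}, bounded the $\ell$-rank of quasi-simple groups with a faithful
simple endotrivial module; see also \cite{LuM}. They lift the module to
characteristic zero, where its defining property becomes a condition on
character values at $\ell$-singular elements. Testing this condition on
suitable tori determines the Lusztig series, and hook removal then eliminates
the remaining characters. In our situation Kawata's work supplies a liftable
simple module whose character agrees, up to sign, with a second irreducible
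character on all $\ell$-singular elements. When the second character is trivial
this is the condition met in \cite[\S6]{LM}. Here neither character is known in
advance, so we compare their Lusztig restrictions. Character relations were
first applied to the present problem by Bessenrodt and Uno \cite{BU}, for
symmetric groups and their covers.

In Section~\ref{sec:char} we translate the problem into character theory.
Section~\ref{sec:red} contains the reduction to quasi-simple groups.
Classical groups are treated in Section~\ref{sec:class}, and the three theorems
are deduced in Section~\ref{sec:proofs}.

\section{Characters in irregular blocks}   \label{sec:char}

A block is wild unless its defect groups are cyclic or, for $\ell=2$, dihedral
(including the Klein four group), semidihedral or generalised quaternion. By
Erdmann \cite{Er95}, all components of the stable Auslander--Reiten quiver of a
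wild block have tree class $A_\infty$. The \emph{quasi-length} of a
non-projective indecomposable module $X$ is the number of its row, the end
being row~1. If $X$ has quasi-length $j$, then apart from projectives the middle
term of the almost split sequence ending in $X$ has one summand of quasi-length
$j+1$ and, if $j>1$, one of quasi-length $j-1$. The modules in one row of a
component are $\Omega^2$-translates of each other, and quasi-length is preserved
by $\Omega$ and by automorphisms of $G$. For $S$ simple, the almost split
sequence
$$0\longrightarrow \rad P(S)\longrightarrow H(S)\oplus P(S)\longrightarrow
  P(S)/\soc P(S)\longrightarrow0$$
shows that $H(S)$ is indecomposable if and only if $S$ has quasi-length~1.

We need the following results of Kawata \cite[Thms.~1.5, 2.1, Cor.~2.2]{Ka};
see also \cite[\S2]{KL}.

\begin{thm}[Kawata]   \label{thm:Ka}
 Let $B$ be an irregular block of $G$.
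 \begin{enumerate}
  \item[\rm(a)] There are $n\ge2$ and pairwise non-isomorphic simple $B$-modules
   $S,T_2,\ldots,T_n$ such that $S$ has quasi-length $n$, the $T_i$ lie at the
   end of the component of $\Omega S$, and $P(T_i)$ is uniserial of length $n+1$
   with successive composition factors
   $$T_i,\ T_{i-1},\ \ldots,\ T_2,\ S,\ T_n,\ T_{n-1},\ \ldots,\ T_i.$$
  \item[\rm(b)] We have $O_\ell(G)=1$, and $G$ is not $\ell$-solvable.
 \end{enumerate}
\end{thm}

Given an irregular block we fix such modules and put $T:=T_2$.

\begin{lem}   \label{lem:lift}
 The lift of $P(T)$ has character $\chi+\xi$ with $\chi,\xi\in\Irr(B)$, where
 $\chi$ is a lift of $T$ and the reduction of $\xi$ has composition factors
 $S,T_2,\ldots,T_n$. In particular $\chi(1)<\xi(1)$, and $\chi=-\xi$ on
 $\ell$-singular elements. Any automorphism of $G$ that fixes $\xi$ also
 fixes~$T$.
\end{lem}

\begin{proof}
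As $T$ occurs twice in $P(T)$, Brauer reciprocity shows that the character is a
sum of two distinct irreducible characters. Let the reduction of one of them
have length $a\le n$. The lift of $P(T)$ has both a pure sublattice and a
torsion-free quotient affording this character. Hence the first $a$ and the last
$a$ composition factors of $P(T)$ agree up to order. If $a>1$, then the second
factor, which occurs only once, is among the last $a$, so $a=n$. Thus the two
lengths are $1$ and $n$, which gives the first assertions.

An automorphism fixing $\xi$ permutes $S,T_2,\ldots,T_n$. It fixes $S$, the
only one of quasi-length greater than~1. As $S$ is the $i$th composition factor
of $P(T_i)$, it fixes each $T_i$.
\end{proof}

This relation passes to certain overgroups. Suppose that $L\unlhd\hat G$ with
$\hat G/L$ abelian. For $\psi\in\Irr(\hat G)$ let $\psi^\natural$ be the sum of
the distinct characters $\psi\nu$, where $\nu\in\Irr(\hat G/L)$ has $\ell$-power
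order.

\begin{lem}   \label{lem:up}
 Assume that all irreducible characters of $\hat G$ have multiplicity-free
 restriction to $L$, and let $b$ be an irregular block of $L$. Then some block
 of $\hat G$ covering $b$ has an indecomposable projective character of the form
 $$\Psi=\tilde\chi^\natural+\tilde\xi^\natural,\qquad
   \tilde\chi,\tilde\xi\in\Irr(\hat G),$$
 where $\tilde\chi^\natural$ and $\tilde\xi^\natural$ have no common
 constituent.
\end{lem}

\begin{proof}
Let $T,\chi,\xi$ be as in Lemma~\ref{lem:lift} for $b$, and let $N/L$ be the
Hall $\ell'$-subgroup of $\hat G/L$. Restriction from $\hat G$ to $N$ and from
$N$ to $L$ is again multiplicity-free. Choose a simple $kN$-module $T'$ above
$T$, with projective indecomposable character $\Phi'$. Since $|N:L|$ is prime to
$\ell$, the module $P(T')|_L$ is the projective cover of $T'|_L$. So
$$\Phi'|_L=e\sum_g(\chi^g+\xi^g),$$
where $g$ runs over coset representatives for the stabiliser of $T$ in $N$, and
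$e$ is the multiplicity of $T$ in $T'|_L$.

Let $\chi'$ be a constituent of $\Phi'$ above $\chi$. Its reduction contains
$T'$, and on restriction to $L$ it contains $T$ just once. Hence $e=1$. By
Lemma~\ref{lem:lift}, $\chi$ and $\xi$ are not conjugate and their stabilisers
fix $T$, so each of them occurs once in $\Phi'|_L$. Therefore $\Phi'=\chi'+\xi'$
with $\xi'$ irreducible above $\xi$. Now $\Psi:=\Ind_N^{\hat G}\Phi'$ is
indecomposable by Green's theorem. It has the stated form, with
$\tilde\chi,\tilde\xi$ any irreducible characters above $\chi',\xi'$.
\end{proof}

\section{Reduction to quasi-simple groups}   \label{sec:red}

\subsection{Normal subgroups}
We start with a general property of almost split sequences.

\begin{lem}   \label{lem:resAR}
 Let $N\unlhd G$. The restriction to $N$ of an almost split sequence of
 $kG$-modules is a direct sum of almost split sequences and a split sequence.
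\end{lem}

\begin{proof}
Let $\delta\in\Ext^1_{kG}(X,\Omega^2X)$ be the class of the sequence and
$\delta_N$ its restriction. Let $f:V\to X|_N$ lie in the radical of the category
of $kN$-modules. The restriction to $N$ of the adjoint map
$\tilde f:\Ind_N^GV\to X$ has the conjugates of $f$ as its components, so it
also lies in the radical. Thus $\tilde f$ is not a split epimorphism. It follows
that $\delta\tilde f=0$, and so $\delta_Nf=0$.

Now decompose both end terms over $N$ into indecomposables. A non-zero component
of $\delta_N$ in $\Ext^1_{kN}(Y,Y')$ is killed by all radical maps into $Y$, so
it is the class of an almost split sequence. Then $Y'\cong\Omega^2Y$, and this
class is unique up to a scalar. So $\delta_N$ is described by one scalar matrix
for each isomorphism type of $Y$, and row and column operations give the claim.
\end{proof}

\begin{prop}   \label{prop:descent}
 Let $B$ be an irregular block of $G$, covering a block $b$ of positive defect
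 of $N\unlhd G$. Then $T$ is relatively $N$-projective. If $b$ is wild, then it
 is irregular.
\end{prop}

\begin{proof}
Write $P=P(T)$ and $J=J(kN)$. Let $\theta$ be the sum of the trace functions of
the simple $kN$-modules, and put $z=\sum_{x\in N}\theta(x^{-1})x$. Then $z$ is
central in $kG$. Since $\theta$ induces a non-degenerate trace form on $kN/J$,
the annihilator of $z$ in $kN$ is $J$, and $z\,kN=\soc(kN)$. As $P|_N$ is
projective, we obtain an isomorphism of $kG$-modules $P/JP\cong zP$, and $zP$ is
the socle of $P|_N$. In particular $P/JP$ has socle $T$.

Since $b$ has positive defect, $JP\ne0$. But $T$ occurs only at the top and at
the bottom of the uniserial module $P$, so $P/JP\cong T$. Hence $T$ is a direct
summand of $kG/J\,kG=\Ind_N^G(kN/J)$, and so is relatively $N$-projective.
Moreover $\rad P=JP$ and $\soc P=zP$. Writing $T|_N=U_1\oplus\cdots\oplus U_m$
with $U_i$ simple, we therefore have
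\begin{equation}   \label{eq:res}
 (\Omega T)|_N\cong\bigoplus_{i=1}^m\Omega U_i,\qquad
 H(T)|_N\cong\bigoplus_{i=1}^m H(U_i).
\end{equation}

Now suppose that $b$ is wild but not irregular, so that the same is true of its
conjugates. Let $\Theta$ be the component of $\Omega T$; it contains $S$. We
claim that if $X\in\Theta$ has quasi-length $j$, then up to projective summands
$X|_N$ is a sum of $m$ indecomposable modules of quasi-length $j$. It suffices
to check this for one module in each row, and for $j=1,2$ it follows
from~\eqref{eq:res}.

Assume the claim for $j-1$ and $j$, where $j\ge2$. Let $X_-$ and $X_+$ be the
summands of quasi-length $j-1$ and $j+1$ in the middle of the almost split
sequence ending in $X$. Restrict this sequence to $N$ and apply
Lemma~\ref{lem:resAR}. Each almost split summand contributes one module of
quasi-length $j-1$ and one of quasi-length $j+1$ to the middle term. The split
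summand contributes only projectives and modules of quasi-length $j$. Since
$X_-|_N$ has $m$ summands of quasi-length $j-1$, there must be $m$ almost split
summands. These use up all non-projective summands of the end terms, and the
claim for $X_+$ follows.

Applied to $S$, the claim shows that the simple summands of $S|_N$ have
quasi-length $n\ge2$, a contradiction.
\end{proof}

\subsection{The reduction}

\begin{prop}   \label{prop:red}
 Let $B$ be an irregular block of $G$ with defect group $D$. Then there is a
 central product $E$ of $t\ge1$ quasi-simple groups, with $\ell\nmid|Z(E)|$ and
 $E/Z(E)$ involved in $G$, and a block $b$ of $E$ with defect group isomorphic
 to some $D_0\unlhd D$, such that $D/D_0$ embeds into $\Out(E)$ and one of the
 following holds:
 \begin{enumerate}
  \item[\rm(a)] $t=1$ and $b$ is irregular; or
  \item[\rm(b)] $\ell=2$, $t\le2$ and $D_0$ has rank at most~2.
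 \end{enumerate}
\end{prop}

\begin{proof}
Irregularity is invariant under Morita equivalence. We use two standard Morita
equivalences, both of which preserve the isomorphism type of the defect group.
If $B$ covers a block of a normal subgroup that is not $G$-stable, we pass to
its stabiliser by the Fong--Reynolds theorem. If $B$ covers a $G$-stable block
of defect zero of a non-central normal subgroup $N$, which we may assume to
contain $O_{\ell'}(Z(G))$, we pass to a central $\ell'$-extension of $G/N$ (see
\cite{KP}). Both steps decrease $|G:O_{\ell'}(Z(G))|$. So we may assume that all
blocks of normal subgroups covered by $B$ are $G$-stable, and have positive
defect if the subgroup is non-central.

Then $O_{\ell'}(G)$ is central, and $O_\ell(G)=1$ by Theorem~\ref{thm:Ka}(b).
Hence the Fitting subgroup is the $\ell'$-group $Z(G)$, the layer
$E=L_1\cdots L_t$ of $G$ is non-trivial, and $C_G(E)=Z(G)$. Let $b$ be the block
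of $E$ covered by $B$. It has defect group $D_0=D\cap E$, and $D/D_0$ embeds
into $\Out(E)$. The group $D_0$ is a direct product of defect groups of the
blocks $b_j$ of the $L_j$ covered by $b$. Each $b_j$ has positive defect, since
the block of the normal closure of $L_j$ is $G$-stable and has positive defect.

Suppose that $b$ is wild. Then it is irregular by
Proposition~\ref{prop:descent}. The same proposition, applied to $E$, gives a
non-projective simple $b$-module which is relatively $L_j$-projective for all
$j$. If $t>1$, its vertices lie in the $\ell'$-group $L_1\cap L_2$, which is
absurd. So (a) holds.

Suppose that $b$ is not wild. By Proposition~\ref{prop:descent} a vertex of $T$
lies in $D_0$. A block containing a simple module with cyclic vertex has cyclic
defect groups \cite{Er77}, so $D_0$ is not cyclic. Thus $\ell=2$ and $D_0$ has
rank at most~2, whence $t\le2$.
\end{proof}

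\section{Classical groups}   \label{sec:class}

Let $\bG_0$ be a simple simply connected group of classical type with a
Frobenius map $F$ defining an $\FF_q$-structure, not involving triality, such
that $G_0=\bG_0^F$ is quasi-simple. Assume that $\ell\nmid q$. In this section
$b$ is an irregular block of $L=G_0/O_\ell(Z(G_0))$, with defect group $D_0$.
We refer to \cite{GM} for the character theory used.

\subsection{Lusztig series}   \label{subsec:series}
Choose a regular embedding $\bG_0\hookrightarrow\bG$ with $\dim Z(\bG)\le2$,
taking $\bG=\GL_n$ in type $A$. Put $G=\bG^F$ and $Z=O_\ell(Z(G))$. By Lusztig's
theorem on multiplicity-free restriction, Lemma~\ref{lem:up} applies to
$L\unlhd G/Z$. We inflate the resulting character
$\Psi=\tilde\chi^\natural+\tilde\xi^\natural$ to $G$. It then vanishes on all
elements whose $\ell$-part is not in $Z$. Its constituents lie in one block
$\tilde B$, and $D_0$ is a section of a defect group of $\tilde B$.

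By Brou\'e--Michel \cite{BM} there is a semisimple $\ell'$-element $s$ in the
dual group $G^*=\bG^{*F}$ such that $\Irr(\tilde B)$ is contained in the union
of the Lusztig series $\cE(G,st)$, with $t$ an $\ell$-element centralising $s$.
Let $\Psi_s$ be the part of $\Psi$ lying in $\cE(G,s)$.

For an $F$-stable Levi subgroup $\bM^*$ of $\bG^*$, dual to $\bM\le\bG$, let
$A(\bM^*)$ be the group of $\ell$-elements of $Z(\bM^*)^F\cap[\bG^*,\bG^*]$. We
call two elements of $\bG^*$ \emph{equivalent} if their images in
$\bG^*/Z(\bG^*)$ are conjugate. Below, ``central'' means central in $\bG^*$.

\begin{lem}   \label{lem:series}
 The character $\Psi_s$ is irreducible or a sum of two distinct irreducible
 characters. If $s\in\bM^*$ and $\mu\in\cE(\bM^F,s)$, then
 $\langle\Psi_s,R_\bM^\bG(\mu)\rangle=0$ in each of the following cases:
 \begin{enumerate}
  \item[\rm(a)] $A(\bM^*)$ contains two inequivalent non-central elements;
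  \item[\rm(b)] $A(\bM^*)$ contains a non-central element and $\Psi_s$ is
   reducible.
 \end{enumerate}
\end{lem}

\begin{proof}
By the character formula, $\sR_\bM^\bG(\Psi)(x)$ is a linear combination of
values of $\Psi$ on elements with the same semisimple part as $x$. It therefore
vanishes unless the $\ell$-part of $x$ lies in $Z$. So for every linear
character $\nu$ of $\bM^F/Z$ of $\ell$-power order and every
$\mu\in\Irr(\bM^F)$ we have
\begin{equation}   \label{eq:twist}
 \langle\Psi,R_\bM^\bG(\mu\nu)\rangle=\langle\Psi,R_\bM^\bG(\mu)\rangle.
\end{equation}
Since $\Psi(1)>0$ and the regular character is uniform,
$\langle\Psi,R_\bT^\bG(\theta)\rangle\ne0$ for some maximal torus $\bT$ and some
$\theta\in\Irr(\bT^F)$, necessarily trivial on $Z$. By \eqref{eq:twist} we may
replace $\theta$ by its $\ell'$-part. Thus $\Psi_s\ne0$.

Let $\tilde\chi\in\cE(G,st_1)$ and $\tilde\xi\in\cE(G,st_2)$. Multiplying by a
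linear character of $G/G_0$ of $\ell$-power order multiplies the label of the
series by the corresponding central $\ell$-element. So each of
$\tilde\chi^\natural$ and $\tilde\xi^\natural$ has at most one constituent in
$\cE(G,s)$, which proves the first claim. We also see that at least one of
$t_1,t_2$ is central, and that both are if $\Psi_s$ is reducible.

An element $z\in A(\bM^*)$ determines a linear character $\hat z$ of $\bM^F$ of
$\ell$-power order, trivial on $Z$ because $z\in[\bG^*,\bG^*]$, and
$\mu\hat z\in\cE(\bM^F,sz)$. If $\langle\Psi_s,R_\bM^\bG(\mu)\rangle\ne0$, then
by \eqref{eq:twist} $\Psi$ has a constituent in $\cE(G,sz)$. Hence every
$z\in A(\bM^*)$ is equivalent to $t_1$ or $t_2$, and neither (a) nor (b) can
hold.
\end{proof}

The group $\bH=C_{\bG^*}(s)$ is connected. Let $\Lambda$ be the image of
$\Psi_s$ under Jordan decomposition. It is a unipotent character $\la$ of
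$\bH^F$, or a sum $\la+\la'$ of two distinct ones. For classical groups with
connected centre, Jordan decomposition commutes with Lusztig induction up to a
sign depending only on the groups involved \cite[Thm.~4.7.2]{GM}. So in the
situations (a) and (b) of Lemma~\ref{lem:series} we have
\begin{equation}   \label{eq:van}
 \sR_{\bH\cap\bM^*}^\bH(\Lambda)=0.
\end{equation}

\subsection{Relative Weyl groups}   \label{subsec:weyl}
Let $\ell$ be odd and let $d$ be the order of $q$ modulo $\ell$. For an
$F$-stable subgroup $\bK$ write $Z_d(\bK)$ for the Sylow $\Phi_d$-torus of
$Z^\circ(\bK)$. If $\bK'$ is a $d$-split Levi subgroup of $\bH$, then
$$\bM^*(\bK'):=C_{\bG^*}(Z_d(\bK'))$$
is a $d$-split Levi subgroup of $\bG^*$ which contains $s$ and meets $\bH$ in
$\bK'$.

Let $(\bK,\kappa)$ be the unipotent $d$-cuspidal pair of $\bH$ below $\la$, and
$W=W_\bH(\bK,\kappa)$ its relative Weyl group. By \cite[Thm.~3.2]{BMM} there are
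bijections with signs between $\Irr(W_{\bK'}(\bK,\kappa))$ and the
$d$-Harish-Chandra series of $(\bK,\kappa)$ in $\bK'$, for all $d$-split $\bK'$
with $\bK\le\bK'\le\bH$, under which Lusztig induction becomes ordinary
induction. Let $\vhi\in\Irr(W)$ correspond to $\la$. Then
$\langle\la,R_\bK^\bH(\kappa)\rangle=\pm\vhi(1)\ne0$.

Consequently, if $\sR_\bK^\bH(\Lambda)=0$, then $\Lambda=\la+\la'$, where $\la'$
lies in the same series and corresponds, with the opposite sign, to some
$\vhi'\ne\vhi$. In this case
\begin{equation}   \label{eq:agree}
 \sR_{\bK'}^\bH(\Lambda)=0\quad\Longrightarrow\quad
 \vhi\text{ and }\vhi'\text{ agree on }W_{\bK'}(\bK,\kappa).
\end{equation}

The group $W$ is a direct product of reflection groups $\fS_{v+1}$, $G(e,1,v)$
with $e\ge2$, and $G(2e,2,v)$, each of some rank $v\ge1$. The last type arises
only from components of $\bH$ of type $D$ (see \cite[\S3]{BMM}). Call a subgroup
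of such a product \emph{standard} if it is obtained by replacing one factor by
the trivial group, by the natural subgroup of the same type and rank $v-1$, or,
for the last two types, by $\fS_v$. Every standard subgroup of $W$ equals
$W_{\bK'}(\bK,\kappa)$ for a proper $d$-split Levi subgroup $\bK'$ of $\bH$.

\begin{lem}   \label{lem:refl}
 Let $W$ be a product as above, of total rank at least~2. If two distinct
 $\vhi,\vhi'\in\Irr(W)$ agree on all standard subgroups, then $W=G(2e,2,2)$ for
 some $e$.
\end{lem}

\begin{proof}
If there are several factors, then restriction to any one of them determines
the corresponding tensor factor of $\vhi$, so $\vhi=\vhi'$. Thus there is just
one factor, of rank $v\ge2$.

A multipartition of size at least~3 is determined by the set of multipartitions
obtained from it by removing a node. Indeed, if this set has more than one
member, it is their union. Otherwise it is a single rectangle, and this is
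determined by what remains after removing its corner. By the branching rule this
disposes of $\fS_{v+1}$, and of $G(e,1,v)$ for $v\ge3$. In $G(e,1,2)$ only the
labels $(2)$ and $(1^2)$ in the same component are not separated in this way,
and they differ on $\fS_2$.

Let $W=G(2e,2,v)$ with $v\ge3$, of index~2 in $\Gamma_v=G(2e,1,v)$. Label
$\Irr(\Gamma_v)$ by pairs $(\alpha,\beta)$ of $e$-multipartitions. Then
$\Ind_W^{\Gamma_v}\vhi$ is $\chi_{(\alpha,\beta)}+\chi_{(\beta,\alpha)}$ with
$\alpha\ne\beta$, or $\chi_{(\alpha,\alpha)}$; say $|\alpha|\ge|\beta|$. By
Mackey's formula $\vhi$ and $\vhi'$ induce characters with the same restriction
to $\Gamma_{v-1}$. We show that this restriction determines $\{\alpha,\beta\}$.
Its labels are the $(\alpha^-,\beta)$, the $(\alpha,\beta^-)$ and their
reverses, where the minus sign denotes removal of a node. All of them have an
empty entry if and only if $\beta$ is empty, and then $\alpha$ is determined by
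the previous paragraph. Otherwise $|\alpha|$ is the largest size of an entry. If
$|\alpha|=|\beta|$, the entries of this size are $\alpha$ and $\beta$. If
$|\alpha|>|\beta|$, the only such entry is $\alpha$. We then list, with
multiplicities, the first entries of the labels not involving $\alpha$, and
delete each $\alpha^-$ once. What remains are copies of $\beta$.

So $\vhi$ and $\vhi'$ are the two constituents of $\chi_{(\alpha,\alpha)}|_W$.
This character is afforded by a module induced from
$\Gamma_{v/2}\times\Gamma_{v/2}$, and $\pm(\vhi-\vhi')(g)$ is the trace of $g$
composed with the involution interchanging the two tensor factors. Let
$g\in\fS_v$ be a product of $v/2$ disjoint transpositions. Each of the $2^{v/2}$
subsets which $g$ maps to their complement contributes $\chi_\alpha(1)$ to this
trace, and the other subsets contribute zero. So $\vhi$ and $\vhi'$ differ on
$\fS_v$, a contradiction.
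\end{proof}

\subsection{Odd primes not dividing the order of the centre}

\begin{prop}   \label{prop:good}
 Assume that $\ell>2$ does not divide $|Z(G_0)|$. Then $\bG$ is not of type $A$,
 and $D_0$ has rank~2.
\end{prop}

\begin{proof}
Here $G_0\times Z$ has index prime to $\ell$ in $G$, so $D_0\times Z$ is a
defect group of $\tilde B$. We use the description of defect groups in
\cite[Thm.~3.3, Prop.~5.1]{CE99} and \cite[Thm.~4.4]{CE94}: their rank is the
multiplicity of $\Phi_d$ in the order polynomial of $Z_d(\bK)$. So the rank $w$
of $D_0$ is this multiplicity for $Z_d(\bK)/Z_d(\bG^*)$. As $b$ is wild,
$w\ge2$.

Put $\bM^*=\bM^*(\bK)$. On the natural module, this $d$-split Levi subgroup acts
as a product of general linear or unitary groups, and possibly a further
classical factor. Suppose first that $\bG$ is not of type $A$, or that
$\ell\nmid q-\eps$. Then at least $w$ of the linear or unitary factors have
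centre of order divisible by $\ell$. Let $z_1,z_2\in A(\bM^*)$ be elements of
order $\ell$ in the centres of two of them. Then $z_1$ and $z_1z_2$ are
non-central and have fixed spaces of different dimensions. Since
$Z([\bG^*,\bG^*])^F$ is an $\ell'$-group, they are inequivalent.

If $\bG$ is of type $A$ and $\ell\mid q-\eps$, then $\ell\nmid n$, and
$\bM^{*F}$ is a product of at least $w+1\ge3$ groups $\GL_{n_i}^\eps(q)$. Its
centre contains $\ell$-elements with exactly two and with exactly three
eigenvalues, and we can scale them to have determinant~1. So in all cases
Lemma~\ref{lem:series}(a) applies, and $\sR_\bK^\bH(\Lambda)=0$
by~\eqref{eq:van}. Hence $\Lambda=\la+\la'$.

Now let $\bK'$ be a $d$-split Levi subgroup of $\bH$ with $Z_d(\bK')$
non-central. Then $Z_d(\bK')\cap[\bG^*,\bG^*]$ contains a non-trivial
$\Phi_d$-torus, so $A(\bM^*(\bK'))$ contains a non-central element. Thus
$\sR_{\bK'}^\bH(\Lambda)=0$ by Lemma~\ref{lem:series}(b). As $\Lambda\ne0$, it
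follows that $Z_d(\bH)$ is central. So $W$ has rank $w$, and the vanishing holds
for all proper $d$-split $\bK'$. By \eqref{eq:agree} and Lemma~\ref{lem:refl} we
get $W=G(2e,2,2)$. Thus $w=2$ and $\bG$ is not of type $A$.
\end{proof}

\subsection{$\SL_n^\eps(q)$ with $\ell\mid\gcd(n,q-\eps)$}

\begin{prop}   \label{prop:bad}
 Assume that $G_0=\SL_n^\eps(q)$ and that $\ell>2$ divides $\gcd(n,q-\eps)$.
 Then $D_0$ has rank at most~5.
\end{prop}

\begin{proof}
We have $\bH^F=\prod_j\GL_{m_j}((\eps q)^{a_j})$, where negative arguments stand
for unitary groups. Put $m=\sum_jm_j$. In this case $\bK$ is a maximal torus,
$\bK^F$ is a product of $m$ cyclic groups, and $W=\prod_j\fS_{m_j}$. By
\cite{FS} the defect groups of $\tilde B$ are isomorphic to Sylow
$\ell$-subgroups of $\bH^F$, which are extensions of a subgroup of $\bK^F$ by a
Sylow $\ell$-subgroup of $W$. If $m\le4$, all their sections have rank at
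most~5. So assume that $m\ge5$; we derive a contradiction.

The $d$-split Levi subgroups $\bK'\ge\bK$ of $\bH$ correspond to the Young
subgroups of $W$. If the Young subgroup has $r$ orbits on the $m$ points, then
$\bM^*(\bK')^F=\prod_{i=1}^r\GL_{n_i}^\eps(q)$. Fix a root of unity $\zeta$ of
order $\ell$. For $u\in\FF_\ell^r$ with $\sum_in_iu_i=0$, the element $z_u$
acting as $\zeta^{u_i}$ in the $i$th factor lies in $A(\bM^*(\bK'))$. Let $U$ be
the space of these $u$ modulo constant vectors. Then $\dim U\ge r-2$, and $z_u$
is non-central whenever $u\ne0$ in $U$.

First take $\bK'=\bK$, so $r=m$. The function
$$u\mapsto\dim C_{\bG^*}(z_u)=\sum_{i,j\,:\,u_i=u_j}n_in_j$$
on $U$ takes its maximum only at~$0$. Suppose that it is constant on
$U\setminus\{0\}$. Then all its Fourier coefficients are non-zero, so every
non-zero linear form on $U$ is proportional to some $u_i-u_j$. This gives
$(\ell^{m-2}-1)/(\ell-1)\le\binom m2$, which is false for $\ell\ge3$ and
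$m\ge5$. So Lemma~\ref{lem:series}(a) applies, $\sR_\bK^\bH(\Lambda)=0$, and
$\Lambda=\la+\la'$.

By Lemma~\ref{lem:series}(b) and \eqref{eq:agree}, the distinct characters
$\vhi,\vhi'$ now agree on all Young subgroups with at least three orbits. So $W$
has at most two orbits. If it has two, this contradicts Lemma~\ref{lem:refl}.
Thus $W=\fS_m$. The restriction of $\vhi-\vhi'$ to $\fS_{m-1}$ is non-zero, by
the proof of Lemma~\ref{lem:refl}, and is supported on the $(m-1)$-cycles. Hence
it is a non-zero multiple of $\sum_i(-1)^i\chi_{(m-1-i,1^i)}$. Therefore the
restriction of one of $\vhi,\vhi'$ contains the characters labelled by $(m-1)$
and $(m-3,1^2)$. But no partition of $m$ contains both of these diagrams.
\end{proof}

\subsection{The prime $2$}

\begin{prop}   \label{prop:two}
 For $\ell=2$ the rank of $D_0$ is bounded by an absolute constant.
\end{prop}

\begin{proof}
As $s$ has odd order, $\bH$ is a Levi subgroup of $\bG^*$. On the natural module
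$V$ it acts as a product of groups $\GL_{m_j}^\pm(q^{a_j})$, $j\ge1$, and at
most one symplectic or orthogonal group, of rank $m_0$ say. Put $m=\sum_jm_j$.
By \cite[Thm.~1.1]{BDR} a defect group of $\tilde B$ is isomorphic to a
$2$-subgroup of the Levi subgroup of $G$ dual to $\bH^F$. Such a subgroup
normalises an $F$-stable maximal torus. The group of $F$-fixed points of this
torus has a bounded number of generators, and bounded automiser, in terms of
$m$. So it suffices to bound $m$.

The $F$-stable maximal tori $\bT_x$ of $\bH$ are parametrised by tuples
$x=(x_j)$ of permutations or signed permutations of degrees $m_j$, running over
a Weyl group or a coset of it. Consider the class function
$$f(x)=\langle\Lambda,R_{\bT_x}^\bH(1)\rangle.$$
We claim that $f(x)=0$ if $x$ has at least seven cycles in total. To each cycle
belongs a direct summand of $V$, and an $F$-stable involution in the
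corresponding torus of the classical group which is $-1$ on that summand and $1$
on the others. Among the products of these involutions, those which lift to
$[\bG^*,\bG^*]^F$ form a subgroup of index at most~2, given by the determinant
or the spinor norm. So for any two cycles, one of the two involutions or their
product lifts to $A(\bT_x)$. Using three disjoint pairs of cycles we find three
elements of $A(\bT_x)$ whose $(-1)$-eigenspaces have dimensions
$0<d_1<d_2<d_3<\dim V$. Equivalent elements among them have the same set
$\{d_i,\dim V-d_i\}$, so two of them are inequivalent. The claim follows from
Lemma~\ref{lem:series}(a).

By Lusztig \cite[Ch.~4]{Lu} we can write $f=\sum_\rho a_\rho\tilde\rho$. Here
$\rho$ runs over the $F$-stable irreducible characters of the Weyl group that
lie in the family of a constituent of $\Lambda$, and their extensions
$\tilde\rho$ are orthonormal. For such a family $\cF$, let $h(\cF)$ be the number
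of entries occurring only once in its symbols for the symplectic or orthogonal
factor, and $h(\cF)=0$ if there is no such factor. Then $\cF$ involves at most
$2^{h(\cF)}$ characters $\rho$, and for these $a_\rho\in2^{-h(\cF)}\ZZ$ and
$|a_\rho|\le2$. The part $f_\cF$ of $f$ belonging to $\cF$ is non-zero, as it
describes the uniform projection of a character.

Let $x$ have at most six cycles, and apply the Murnaghan--Nakayama rule for
classical Weyl groups \cite[Ch.~10]{GP}. Removing a hook changes the number of
entries occurring once in a symbol by at most~2. So $f_\cF(x)=0$ if $h(\cF)>13$.
Furthermore, a partition which can be emptied by removing at most six hooks has
at most twelve hooks of any given length. So $|\tilde\rho(x)|$ is bounded by an
absolute constant.

Since $\langle f,f_\cF\rangle=\langle f_\cF,f_\cF\rangle\ne0$, the function
$f_\cF$ does not vanish on the support of $f$. Thus $h(\cF)\le13$ for each of
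the at most two families. It follows that $|f|$ is bounded by an absolute
constant, while $\langle f,f\rangle\ge4^{-13}$. So the proportion of $x$ having
at most six cycles is bounded below by a positive absolute constant. This forces
the number of factors to be at most six. It also bounds each $m_j$, because the
proportion of permutations of degree $m_j$ with at most six cycles tends to zero
as $m_j$ grows.
\end{proof}

\section{Proofs of the main results}   \label{sec:proofs}

We use two further known results. Quasi-simple groups of Lie type in
characteristic $\ell$, other than exceptional covering groups, have no irregular
$\ell$-blocks: their blocks of positive defect have full defect, and these are
dealt with in \cite{KMU01}. For odd $\ell$, blocks of weight at least~3 of
$\fA_n$ and $2.\fA_n$ are not irregular, by \cite[\S5]{BU}. For $\ell=2$ the
following short argument, in the spirit of \cite{BU}, suffices.

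\begin{lem}   \label{lem:alt}
 An irregular $2$-block of $\fA_n$ has weight at most~6.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:up}, a block of $\fS_n$ covering it has a multiplicity-free
projective character $\Psi$ with at most four constituents. Let $\chi_\la$ be
one of them. The weight $w$ is the number of hooks of even length in $\la$. Now
$\Psi$ vanishes on all permutations having a cycle of even length. So by the
Murnaghan--Nakayama rule, each of the $w$ partitions obtained from $\la$ by
removing such a hook is also obtained by removing a hook from the label $\mu$ of
another constituent.

If $\mu$ arises in this way, then $\beta$-sets of $\la$ and $\mu$ of equal size
differ in exactly two elements, say $\{a,a'\}$ and $\{e,e'\}$, with
$a+a'=e+e'$. The hook in question replaces one of $a,a'$ by a smaller one of
$e,e'$, and there are exactly two such replacements. Hence $w\le2\cdot3$.
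\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The first assertion is Proposition~\ref{prop:red}, with $L=E$. Suppose that
neither (1) nor (2) holds, and apply the classification of finite simple groups.
The group $L$ is not of Lie type in characteristic $\ell$. If $L/Z(L)$ is
alternating, then the wild block $b$ has weight~2, giving~(3). Otherwise $L$ is
the quotient of one of the groups $G_0/O_\ell(Z(G_0))$ of
Section~\ref{sec:class} by a central $\ell'$-subgroup, and $b$ is isomorphic to
a block of the latter group. Then (4) or (5) holds by
Propositions~\ref{prop:good} and~\ref{prop:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Blocks whose defect groups have rank at least~3 are wild, so we have to bound
the rank of a defect group $D$ of an irregular block. It is at most the sum of
the ranks of $D_0$ and $D/D_0$.

Let $\ell$ be odd, and consider the cases of Theorem~\ref{thm:red}. The Sylow
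$\ell$-subgroups of $\Out(L)$ have rank at most~2. They are cyclic in types
$E_7$ and $E_8$, and trivial for sporadic groups (see
\cite[Thm.~2.5.12, \S5.3]{GLS}). So in cases (3)--(5) the rank of $D$ is at
most~7. By \cite[Thm.~4.10.3, Table~5.6.1]{GLS}, the $\ell$-rank of $L$ is at
most~8 if $L/Z(L)$ is sporadic or, in case~(2), of type $E_7$ or $E_8$. It is at
most~6 for all other groups in cases (1) and (2). Hence $D$ has rank at most~9.

Let $\ell=2$ and apply Proposition~\ref{prop:red}. The outer automorphism groups
of simple groups have bounded sectional $2$-rank, and $t\le2$, so $D/D_0$ has
bounded rank. It remains to bound the rank of $D_0$ when $E$ is quasi-simple and
$b$ is irregular. We may ignore the finitely many sporadic groups and
exceptional covering groups, and the Tits group. Groups of Lie type in
characteristic~2 do not occur, and exceptional groups in odd characteristic have
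bounded $2$-rank. For alternating groups, $D_0$ embeds into $\fS_{12}$ by
Lemma~\ref{lem:alt}. Classical groups in odd characteristic are covered by
Proposition~\ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Suppose that $G$ has an irregular block. By Theorem~\ref{thm:Ka}(b), $G$ is not
solvable and $O_\ell(G)=1$. So $G_0=\SL_n^\eps(q)$ is quasi-simple, and both
$|Z(G_0)|$ and $|G:G_0|$ are prime to $\ell$. A covered block of $G_0$ is then
wild, hence irregular by Proposition~\ref{prop:descent}. This contradicts
\cite{KMU01} if $\ell\mid q$, and Proposition~\ref{prop:good} otherwise.
\end{proof}

\end{document}
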